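\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ii}{\sqrt{-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Eichler transformations and uniqueness of holomorphic VOAs]
{Eichler transformations and the uniqueness of seven holomorphic vertex operator algebras of central charge $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}

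\begin{document}

\begin{abstract}
In this article, we give a short proof of the theorem of Lam and Shimakura that there is at most one strongly regular holomorphic vertex operator algebra of central charge $24$ for each of the weight one Lie algebras $A_{3,4}^3A_{1,2}$, $A_{4,5}^2$, $D_{4,12}A_{2,6}$, $A_{6,7}$, $A_{7,4}A_{1,1}^3$, $D_{5,8}A_{1,2}$ and $D_{6,5}A_{1,1}^2$.
We show that some evident automorphisms of the commutant of a Cartan subalgebra act on its irreducible modules as Eichler transformations.
This reduces the theorem to computing the norms of a few vectors in the weight lattice.
No computer calculation is used.
\end{abstract}
\maketitle

\section{Introduction}
A strongly regular holomorphic vertex operator algebra (VOA) $V$ of central charge $24$ with $V_1\neq0$ is known to be determined by the Lie algebra $V_1$, which belongs to Schellekens' list (\cite{Sc93,EMS}).
Seven cases of this result form the main theorem of Lam and Shimakura in \cite{LS}.
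The purpose of this article is to give a simpler proof of their theorem.

The proof in \cite{LS} has two parts.
First, the orbifold construction by the inner automorphism attached to the Weyl vector is shown to turn $V$ into the Leech lattice VOA $V_\Lambda$.
Second, the reverse automorphism is shown to be unique up to conjugation in $\Aut V_\Lambda$.
The first part received a short uniform proof in \cite{ELMS}, based on the dimension bound of \cite{MS1}.
The second part is the harder one.
In \cite{LS,ELMS}, it is settled by computing orbits of centralizers in the Conway group $O(\Lambda)$ with MAGMA.
Later proofs, which cover all $V_1\neq0$, replace it by other classifications: of generalized deep holes by their diagrams in \cite{MS2}, of pairs of an isometry and a deep hole of $\Lambda$ in \cite{LM}, and of certain automorphisms of the Niemeier lattice VOAs, by computer, in \cite{HM}.

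The approach closest to ours is due to H\"ohn \cite{Ho}.
Let $W$ be the commutant in $V$ of a Cartan subalgebra of $V_1$.
Then $V$ is a simple current extension of $W\otimes V_L$ for an even lattice $L$, and such extensions correspond to the double cosets of $\Aut W$ and $O(L)$ in the finite orthogonal group $O(L^*/L)$.
Betsumiya, Lam and Shimakura \cite{BLS2} counted these double cosets.
For this they needed the full groups $\Aut W$, which were determined in a series of papers, partly with MAGMA (see \cite{BLS1} and the references in \cite{BLS2}).

Our observation is that neither the conjugacy class of the reverse automorphism nor the group $\Aut W$ has to be determined.
By the first part, $W$ is the fixed-point subVOA $V_S^\varphi$ of a lattice VOA $V_S$.
The exponentials of Heisenberg zero modes that commute with $\varphi$ act on $W$, and they induce on $L^*/L$ exactly the Eichler transformations along an isotropic element $e$, a multiple of the Weyl vector.
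The Weyl group of $V_1$ also lifts to $W$, and it moves $e$.
In six of the seven cases, one simple reflection moves $e$ to a hyperbolic partner, and Eichler's classical argument then yields all Eichler transformations.
They generate a normal subgroup of $O(L^*/L)$ of very small index, whose cosets are represented by symmetries of the root system.
The case $D_{4,12}A_{2,6}$ needs a short additional argument at the prime $2$.
In this way we obtain the following.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{T:main}
Let $V$ and $V'$ be strongly regular holomorphic VOAs of central charge $24$.
Assume that $V_1$ and $V'_1$ have the same type, which is one of
$$A_{3,4}^3A_{1,2},\ \ A_{4,5}^2,\ \ D_{4,12}A_{2,6},\ \ A_{6,7},\ \ A_{7,4}A_{1,1}^3,\ \ D_{5,8}A_{1,2},\ \ D_{6,5}A_{1,1}^2.$$
Then $V\cong V'$.
\end{theorem}

The results on VOAs that we quote are general ones, and they are stated in Section~2.
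The only tabulated data we use are the Frame shapes of twelve conjugacy classes of $O(\Lambda)$.
We need no centralizers, Gram matrices or deep holes of the Leech lattice, no lists of modules for affine VOAs, and not Schellekens' list.

Several ingredients are borrowed.
The passage to $V_\Lambda$ and the use of twisted modules to identify an isometry of $\Lambda$ follow \cite{LS,ELMS}; we include the proofs.
The descriptions of $W$ and $L$ that we derive are known (\cite{Ho,BLS2}), and the reduction to double cosets is H\"ohn's.
The action of the centralizer of $\varphi$ on $W$-modules is also studied in \cite[Section 3]{BLS1}, and the action of the Weyl group on $W$ appears in \cite{BLS2}.
Section~3 adapts Eichler's method (\cite{Ei}, see also \cite{GHS}) to finite modules.
What is new, to our knowledge, is that these two kinds of automorphisms already suffice for the uniqueness (Section~5).

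\medskip

The article is arranged as follows.
In Section 2, we collect the facts on VOAs and on the Leech lattice that we use.
In Section 3, we discuss generators of the isometry groups of finite quadratic modules.
In Section 4, we determine $W$ and $L$.
In Section 5, we realize Eichler transformations by automorphisms of $W$ and describe the group that they generate with the symmetries of the root system.
In Section 6, we deduce Theorem \ref{T:main}.

\begin{center}
{\bf Notations}\par\smallskip
\begin{small}
\begin{tabular}{ll}
$\langle\cdot|\cdot\rangle$& the form on $V_1$ given by $a_{(1)}b=\langle a|b\rangle\mathbf{1}$, or the form of a lattice.\\
$B$, $q$& the rescaled forms $B(x,y)=k\langle x|y\rangle$ and $q(x)=B(x,x)/2$.\\
$\D$& a finite quadratic module; from Section 4 on, $\D=L^*/L$.\\
$E_e$& the group of isometries fixing $e$ and acting trivially on $e^\perp/\langle e\rangle$.\\
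$k$, $n$& the largest level and the largest Coxeter number of a simple ideal of $V_1$.\\
$P$, $Q$, $\rho$& the weight lattice, the root lattice and the Weyl vector of $V_1$.\\
$s_x$& the reflection in $x$.\\
$W$, $V_L$& the commutant and the double commutant of a Cartan subalgebra $\h$.\\
$X$& the lattice $L^*$ of $\h$-weights of $V$.\\
$\Z/k$, $\Z_2$& the integers modulo $k$, and the $2$-adic integers.
\end{tabular}
\end{small}
\end{center}

\section{Preliminary}
In this section, $V$ is a holomorphic VOA of central charge $24$ which is \emph{strongly regular}, that is, rational, $C_2$-cofinite, self-dual and of CFT-type.
In a symbol such as $A_{6,7}$, the second index is the level.

\subsection{Weight one Lie algebras and commutants}

\begin{proposition}[\cite{DMa,DM06}]\label{P:DM}
If $V_1\ne0$, then either $V\cong V_\Lambda$ or $V_1$ is semisimple.
In the latter case, $V$ is a direct sum of integrable highest weight modules for the affinization of $V_1$, the conformal vector of $V$ is the Sugawara vector, and
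$$\frac{h_i^\vee}{k_i}=\frac{\dim V_1-24}{24}$$
for every simple ideal, where $h_i^\vee$ is its dual Coxeter number and $k_i\in\Z_{>0}$ is its level.
In particular, $0<\dim V_1\le24$ implies $V\cong V_\Lambda$.
\end{proposition}

Assume that $V_1$ is semisimple.
We fix a Cartan subalgebra $\h$ and identify $\h^*$ with $\h$ by $\langle\cdot|\cdot\rangle$.
Let $W$ be the commutant of $\h$ in $V$.
The next proposition belongs to the general theory of Heisenberg cosets and does not depend on the central charge.

\begin{proposition}[\cite{Ma,CKLR,Lin,CKM}, cf.\ \cite{Ho,HM}]\label{P:coset}
The commutant of $W$ in $V$ is the lattice VOA $V_L$ of a positive-definite even lattice $L$ spanning $\h$.
The VOA $W$ is strongly regular, and
\begin{equation}\label{E:dec}
V=\bigoplus_{\gamma\in L^*/L}W_\gamma\otimes V_{\gamma+L}.
\end{equation}
Here $W_\gamma$ runs once through the irreducible $W$-modules, and $W_\gamma\boxtimes W_\delta\cong W_{\gamma+\delta}$.
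\end{proposition}

\begin{lemma}\label{L:pos}
For $\gamma\neq0$, the conformal weight $w$ of $W_\gamma$ is positive.
\end{lemma}
\begin{proof}
Integrable highest weight modules are unitary.
Hence the Virasoro operators $L_W(j)$ of $W$, which are the differences of the Sugawara operators of $V_1$ and $\h$, act unitarily on $V$.
A lowest weight vector $v$ of $W_\gamma\otimes V_{\gamma+L}$ satisfies $\|L_W(-1)v\|^2=2w\|v\|^2$.
Since the kernel of $L_W(-1)$ is the commutant $V_L$ of $W$ (\cite[Theorem 5.2]{FZ}), we have $w>0$.
\end{proof}

We will use two standard facts on simple current extensions (\cite[Proposition 5.3]{DMb} and \cite[Theorem 3.5.1]{Mo}).

\begin{proposition}\label{P:SC}
\begin{enumerate}[{\rm (1)}]
\item A simple VOA that is a simple current extension of $W\otimes V_L$ is determined up to isomorphism by its $W\otimes V_L$-module structure.
\item Let $H$ be a subgroup of $L^*/L$ and let $\bigoplus_{\delta\in H}W_\delta$ be a simple VOA extending $W$.
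Its irreducible modules are, without repetition, the graded modules $\bigoplus_{\delta\in H}W_{\gamma+\delta}$ with $\gamma\in H^\perp/H$.
\end{enumerate}
\end{proposition}

\subsection{Orbifold constructions}
For $\sigma\in\Aut V$ of finite order, let $V[\sigma]$ denote the unique irreducible $\sigma$-twisted $V$-module.

\begin{theorem}\label{T:orb}
Let $\sigma\in\Aut V$ have order $n>1$.
Assume that $V[\sigma^j]$ has positive conformal weight for $0<j<n$, and that the conformal weight of $V[\sigma]$ lies in $(1/n)\Z$.
\begin{enumerate}[{\rm (1)}]
\item {\rm(\cite{EMS})} There is a $\Z/n$-graded strongly regular holomorphic VOA $\widetilde V=\bigoplus_{j}\widetilde V^{j}$ such that $\widetilde V^0=V^\sigma$ and $\widetilde V^j$ is a $V^\sigma$-submodule of $V[\sigma^j]$.
Let $\varphi\in\Aut\widetilde V$ act on $\widetilde V^j$ by $e^{2\pi\ii j/n}$.
As a $V^\sigma$-module, the part of $\widetilde V[\varphi]$ of integral weight is the eigenspace of $\sigma$ in $V$ for one of the eigenvalues $e^{\pm2\pi\ii/n}$.
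\item {\rm(\cite[Corollary 5.7]{MS1})} Define $c_n(d)$ by $\sum_{d\mid n}c_n(d)\gcd(t,d)=n/t$ for all $t\mid n$.
Then $\dim\widetilde V_1\le24+\sum_{d\mid n}c_n(d)\dim V_1^{\sigma^d}$.
\end{enumerate}
\end{theorem}

If $\sigma$ has the characteristic polynomial $\prod_{t\mid n}(x^t-1)^{a_t}$ on $V_1$, then $\dim V_1^{\sigma^d}=\sum_ta_t\gcd(t,d)$, and (2) reads
\begin{equation}\label{E:bound}
\dim\widetilde V_1\le24+n\sum_{t\mid n}\frac{a_t}{t}.
\end{equation}

Let $M(1,\mu)$ be the Fock module for $\h$ of weight $\mu$, whose conformal weight is $\langle\mu|\mu\rangle/2$.
If $\sigma=\exp(-2\pi\ii u_{(0)})$ with $u\in\h$, then Li's $\Delta$-operator (\cite[Proposition 5.4]{Li}) and \eqref{E:dec} give
\begin{equation}\label{E:tw}
V[\sigma^j]\cong\bigoplus_{\mu\in L^*}W_{\mu}\otimes M(1,\mu+ju)
\end{equation}
as $W\otimes M(1,0)$-modules.
Here and below, we use the same letter for a vector and its coset.

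\subsection{The Leech lattice VOA}
By \cite{DN}, the action on $(V_\Lambda)_1=\C\otimes\Lambda$ defines a surjection $\Aut V_\Lambda\to O(\Lambda)$ with kernel $\{\exp(y_{(0)})\mid y\in\C\otimes\Lambda\}$, and $\Aut V_\Lambda$ acts on the twisted group algebra $\bigoplus_{\alpha\in\Lambda}\C e^\alpha$ by algebra automorphisms.

Let $\varphi\in\Aut V_\Lambda$ have finite order.
Let $g\in O(\Lambda)$ be its image, let $m$ be the order of $g$, and set $S=\{\alpha\in\Lambda\mid\langle\alpha|\Lambda^g\rangle=0\}$.

\begin{lemma}\label{L:lift}
The restriction of $\varphi$ to $V_S$ has order $m$.
Up to isomorphism, the VOA $V_S^\varphi$ depends only on the conjugacy class of $g$.
\end{lemma}
\begin{proof}
Let $x=e^\alpha$ with $\alpha\in S$.
Since $\sum_{i=0}^{m-1}g^i\alpha=0$, the product $c=x\varphi(x)\cdots\varphi^{m-1}(x)$ is a nonzero scalar.
Then $c=\varphi(c)=x^{-1}c\,\varphi^m(x)$ gives $\varphi^m(x)=x$, which proves the first assertion.
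Two automorphisms with the same image $g$ differ on $V_S$ by $\exp(y_{(0)})$ for some $y\in\C\otimes S$.
We can write $y=(1-g)y'$ with $y'\in\C\otimes S$, and then their restrictions are conjugate by $\exp(y'_{(0)})$.
\end{proof}

We say that $g$ has the \emph{Frame shape} $\prod t^{b_t}$ if its characteristic polynomial is $\prod(x^t-1)^{b_t}$, and we set $\delta(g)=\frac1{24}\sum_tb_t/t$.
The explicit construction of twisted modules gives the following.

\begin{proposition}[\cite{Le,DL,Li}]\label{P:twL}
For some $v\in\C\otimes\Lambda^g$, we have
$$V_\Lambda[\varphi]=\bigoplus_{\alpha\in v+(\Lambda^g)^*}M(1)[g]\otimes e^\alpha\otimes T,\qquad \dim T=|S/(1-g)\Lambda|^{1/2},$$
where $M(1)[g]$ is the $g$-twisted Fock space and $T$ is homogeneous.
The summand indexed by $\alpha$ is the $\alpha$-weight space for $\C\otimes\Lambda^g$, and its conformal weights lie in
$$1-\delta(g)+\frac{\langle\alpha|\alpha\rangle}2+\frac1m\Z_{\ge0}.$$
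\end{proposition}

Table \ref{T:Frame} is an extract from the list of conjugacy classes of $O(\Lambda)$ (\cite[Table 1]{HL}).
It contains all classes with the indicated rank and order, and each Frame shape in it belongs to a single class.

\begin{table}[ht]
\caption{Some conjugacy classes of $O(\Lambda)$}\label{T:Frame}
\begin{small}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}
\hline
rank of $\Lambda^g$&$m$ divides&Frame shapes&$\delta(g)$\\ \hline
$10$&$8$&$1^42^24^4$&$\frac14$\\
$8$&$10$&$1^45^4$,\ \ $1^{-8}2^{16}$&$\frac15,\ 0$\\
$6$&$7$&$1^37^3$&$\frac17$\\
$6$&$8$&$1^22^14^18^2$,\ \ $4^6$,\ \ $1^{-4}2^64^4$&$\frac18,\ \frac1{16},\ 0$\\
$6$&$6$&$2^36^3$,\ \ $1^42^13^{-4}6^5$,\ \ $1^52^{-4}3^16^4$,&$\frac1{12},\ \frac16,\ \frac16,$\\
&&$1^{-4}2^53^46^1$,\ \ $1^{-3}3^9$&$0,\ 0$\\ \hline
\end{tabular}
\end{small}
\end{table}

\section{Finite quadratic modules and isometries}
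In this section, $\D$ is a finite $\Z/k$-module with a quadratic form $q:\D\to\Z/k$ such that $B(x,y)=q(x+y)-q(x)-q(y)$ is non-degenerate.
Its isometry group is denoted by $O(\D)$.
For $e\in\D$ with $q(e)=0$, let $E_e$ be the group of isometries that fix $e$ and act trivially on $e^\perp/\langle e\rangle$.
We call its elements the \emph{Eichler transformations} along $e$.
Clearly $\psi E_e\psi^{-1}=E_{\psi(e)}$ for $\psi\in O(\D)$.

\begin{lemma}\label{L:inj}
The map $E_e\to\Hom(e^\perp/\langle e\rangle,\langle e\rangle)$, $\psi\mapsto(\psi-1)|_{e^\perp}$, is injective.
\end{lemma}
\begin{proof}
Suppose that $\psi$ is trivial on $e^\perp$.
Then $(\psi-1)\D\subset e^{\perp\perp}=\langle e\rangle$.
Choose $x$ such that $B(x,e)$ has the same order as $e$.
Then $\D=e^\perp+\langle x\rangle$ and $\psi(x)=x+ce$ for some $c$.
Now $q(\psi(x))=q(x)$ gives $cB(x,e)=0$.
Hence $ce=0$ and $\psi=1$.
\end{proof}

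For the rest of this section, $k$ is a prime power.
We call $x\in\D$ \emph{primitive} if it has order $k$, or equivalently, if $B(x,y)=1$ for some $y$.
A \emph{hyperbolic pair} is a pair $(e,f)$ with $q(e)=q(f)=0$ and $B(e,f)=1$.
It spans a \emph{hyperbolic plane} $U$, and $\D=U\perp U^\perp$.
Every primitive $e$ with $q(e)=0$ belongs to such a pair, namely with $f=y-q(y)e$, where $B(e,y)=1$.
For $y\in U^\perp$, we define $\eta_{e,y}\in E_e$ by
\begin{equation}\label{E:eta}
\eta_{e,y}(ae+bf+x')=\bigl(a-B(x',y)-bq(y)\bigr)e+bf+(x'+by),\qquad x'\in U^\perp,
\end{equation}
and $\eta_{f,y}\in E_f$ symmetrically.
By Lemma \ref{L:inj}, every element of $E_e$ has this form.

Let $\E$ be the normal subgroup of $O(\D)$ generated by the groups $E_e$ for all primitive $e$ with $q(e)=0$.
By a \emph{reflection} of $\D$, we mean a map $s_x:y\mapsto y-q(x)^{-1}B(x,y)x$, where $q(x)$ is a unit.
For even $k$, such an $x$ need not be primitive.

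\begin{proposition}\label{P:Eich}
\begin{enumerate}[{\rm (1)}]
\item $\E=\langle E_e,E_f\rangle$ for every hyperbolic pair $(e,f)$.
\item Let $\D=U_1\perp\dots\perp U_l\perp\D_0$ with hyperbolic planes $U_i$.
Then $O(\D)$ is generated by $\E$, the reflections and $O(\D_0)$.
\item If $l\ge2$, then the class of $s_x$ in $O(\D)/\E$ depends only on $q(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that $\langle E_e,E_f\rangle$ moves every primitive $x=ae+bf+x'$ into $U$.
If $b$ is a unit, we apply $\eta_{e,-x'/b}$, and if $a$ is a unit, we apply $\eta_{f,-x'/a}$.
Otherwise $x'$ is primitive, and $\eta_{e,y}$ with $B(x',y)=1$ turns $a$ into a unit.

If moreover $q(x)=0$, then the resulting element of $U$ is a unit multiple of $e$ or $f$.
Hence $E_x$ is conjugate to $E_e$ or $E_f$ under $\langle E_e,E_f\rangle$, which proves (1).

Let $(e,f)$ span $U_1$ and let $\psi\in O(\D)$.
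For a unit $c$, the reflection $s_{e-cf}$ interchanges $e$ and $cf$.
So after multiplying $\psi$ by elements of $\E$ and reflections, we may assume that $\psi(e)=e$.
Then $\psi(f)=ae+f+x'$, and $\eta_{e,-x'}$ takes this isotropic element to $f$.
Thus we may assume that $\psi\in O(U_1^\perp)$.
The maps $\eta$ and the reflections of $U_1^\perp$ extend by the identity to such maps of $\D$, and (2) follows by induction on $l$.

For (3), let $(e_2,f_2)$ be a hyperbolic pair spanning $U_2$.
Let $x$ be primitive.
We move it into $U_1$, where one of its two coefficients is a unit.
By \eqref{E:eta}, we can then move it to an element of the form $ae+bf+e_2$.
The map $\eta_{f,(b-1)f_2}$ changes $b$ to $1$, and an element of $E_e$ takes the result to $q(x)e+f$.
Therefore
\begin{equation}\label{E:trans}
\text{$\E$ is transitive on the primitive elements with a given value of $q$.}
\end{equation}
This proves (3) for primitive $x$.
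Now let $x$ be non-primitive.
One of $B(x,e)$ and $B(x,e_2)$ is a multiple of the other, so $x$ is orthogonal to some primitive $e'\in\langle e,e_2\rangle$.
Then $x+e'$ is primitive and $q(x+e')=q(x)$.
Both $s_x$ and $s_{x+e'}$ fix $e'$, and they agree on $e'^\perp/\langle e'\rangle$.
Hence they are congruent modulo $E_{e'}$.
\end{proof}

When $l\ge2$, we write $[a]\in O(\D)/\E$ for the class of the reflections $s_x$ with $q(x)=a$.
We have $[a]^2=1$ and $[ac^2]=[a]$ for units $a,c$.
These classes commute, since they have representatives in both $O(U_1)$ and $O(U_2)$.
The map $-1$ on a hyperbolic plane is $s_{e+f}s_{e-f}$, so it has the class $[1][-1]$.

\begin{lemma}\label{L:odd}
Let $k$ be an odd prime and $\dim\D\ge5$.
Then $\D$ contains two orthogonal hyperbolic planes, and $O(\D)/\E$ is generated by $[1]$ and $[a]$ for any non-square $a$.
\end{lemma}
\begin{proof}
A quadratic space of dimension at least $3$ over $\F_k$ is isotropic, and $O(\D)$ is generated by reflections by the Cartan--Dieudonn\'e theorem.
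\end{proof}

For even $k$, we will find hyperbolic planes by the following well-known lemma.

\begin{lemma}\label{L:2adic}
An even $\Z_2$-lattice of rank $2l+1$ and determinant $2c$, with $c$ a unit, is the orthogonal sum of $l$ hyperbolic planes and a line $\Z_2w$ with $q(w)=(-1)^lc$.
\end{lemma}
\begin{proof}
If $l\ge1$, then $q$ has a nontrivial zero modulo $2$.
It is not in the radical of the bilinear form modulo $2$, because the determinant is not divisible by $4$.
By Hensel's lemma, it lifts to an isotropic vector, which lies in a hyperbolic plane.
We split off this plane, which has determinant $-1$, and repeat.
\end{proof}

\section{The commutant and the lattice of weights}
From now on, $V$ is as in Theorem \ref{T:main}, and $\h$, $W$, $L$ are as in Section 2.1.
In this section, we show that $W$ and $L$ depend only on the type of $V_1$.

Write $V_1=\bigoplus_i\g_i$, with the simple ideals in the order of Theorem \ref{T:main}.
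Let $h_i$ and $k_i$ be the Coxeter number and the level of $\g_i$, and set $n=h_1$ and $k=k_1$.
Then $h_i\mid n$, $k_i\mid k$ and $h_i/k_i=n/k$.
Let $Q=\bigoplus Q_i$ and $P=\bigoplus P_i$ be the root lattice and the weight lattice, and let $\rho=\sum\rho_i$ be the Weyl vector for a fixed set of simple roots.
By \eqref{E:dec}, the $\h$-weights of $V$ form the lattice $X=L^*$, so $Q\subset X\subset P$.
We set
$$B(x,y)=k\langle x|y\rangle,\qquad q(x)=\frac12B(x,x),\qquad u=\frac kn\rho,\qquad\sigma=\exp(-2\pi\ii u_{(0)}).$$
On $P_i$, the form $B$ is $k/k_i$ times the usual form $(\cdot|\cdot)$, for which the roots have norm $2$.
For a simple root $\alpha$ of $\g_i$, we have $\langle u|\alpha\rangle=1/h_i$.
Hence $\sigma$ has order $n$ on $V_1$, and $V_1^\sigma=\h$.

\begin{lemma}\label{L:int}
For $\lambda\in X$, both $B(\lambda,\rho)$ and $q(\lambda)$ are integers.
In particular, $\sigma$ has order $n$ on $V$.
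\end{lemma}
\begin{proof}
An affine highest weight vector of weight $\lambda$ in $V$ has the conformal weight
$$\sum_i\frac{(\lambda_i|\lambda_i+2\rho_i)}{2(k_i+h_i)}=\frac{q(\lambda)+B(\lambda,\rho)}{k+n}.$$
Hence $q(\lambda)+B(\lambda,\rho)\in\Z$.
This condition depends only on $\lambda+Q$, so it holds for all $\lambda\in X$.
Since $2\rho\in Q$, we obtain $B(\lambda,\lambda)\in\Z$.

It remains to show that $B(\lambda,\rho)=\langle\lambda|nu\rangle$ is an integer.
An ideal with $(k/k_i)\rho_i\in Q_i$ contributes an integer.
This settles $A_{4,5}^2$, $D_{4,12}A_{2,6}$, $A_{6,7}$ and $D_{5,8}A_{1,2}$.
Recall that a weight of $A_r$ in the class $c\in\Z/(r+1)$ has norm $rc^2/(r+1)$ and inner product $rc/2$ with the Weyl vector, modulo $\Z$.
For $A_{3,4}^3A_{1,2}$ and $A_{7,4}A_{1,1}^3$, the ideals of type $A_1$ contribute integers to $B(\lambda,\lambda)$ and to $B(\lambda,\rho)$.
So $B(\lambda,\lambda)\in\Z$ gives $4\mid c_1^2+c_2^2+c_3^2$ and $8\mid c_1^2$, respectively.
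Thus these classes $c_i$ are even, and $B(\lambda,\rho)\in\Z$.
Finally, $(\lambda_i|\rho_i)\equiv(\lambda_i|\lambda_i)\pmod\Z$ for the types $D_6$ and $A_1$, which settles $D_{6,5}A_{1,1}^2$.
\end{proof}

By Lemma \ref{L:int}, $\D=X/L$ with the form $q$ modulo $k$ is a quadratic module as in Section 3.
Note that $L=\{x\in X\mid B(x,X)\subset k\Z\}$, and that the conformal weight of $W_\gamma$ is $-q(\gamma)/k$ modulo $\Z$.

\begin{proposition}[cf.\ \cite{LS,ELMS}]\label{P:Leech}
Theorem \ref{T:orb} applies to $\sigma$, and $\widetilde V\cong V_\Lambda$.
\end{proposition}
\begin{proof}
By \eqref{E:tw} and Lemma \ref{L:pos}, $V[\sigma^j]$ has positive conformal weight unless $ju\in L$, that is, unless $\sigma^j=1$.
The strange formula $(\rho_i|\rho_i)=h_i\dim\g_i/12$ and Proposition \ref{P:DM} give $\langle u|u\rangle/2=1+k/n$.
Together with Lemma \ref{L:int}, this shows that the weights of $V[\sigma]$ lie in $(1/n)\Z$.

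On a simple ideal of rank $r$ and Coxeter number $h$, the multiplicity of the eigenvalue $e^{2\pi\ii j/h}$ of $\sigma$, for $0\le j<h$, is $r$ plus the number of exponents equal to $j$.
This is seen by counting roots by height (\cite{Ko}).
Thus the characteristic polynomial is
$$\frac{(x^h-1)^h}{x-1}\quad\text{for }A_r,\qquad\qquad\frac{(x^h-1)^{r+1}(x^2-1)}{(x^{h/2}-1)(x-1)}\quad\text{for }D_r,$$
where $h=r+1$ and $h=2r-2$, respectively.
In both cases $\sum_ta_t/t=0$.
By \eqref{E:bound}, we have $\dim\widetilde V_1\le24$.
Since $\h\subset\widetilde V_1$, Proposition \ref{P:DM} gives $\widetilde V\cong V_\Lambda$.
\end{proof}

We identify $\widetilde V$ with $V_\Lambda$.
Let $\varphi$ be as in Theorem \ref{T:orb}, and let $g$, $m$ and $S$ be as in Section 2.3.
Then $m\mid n$ and $\h=(V_\Lambda^\varphi)_1=\C\otimes\Lambda^g$.

\begin{table}[ht]
\caption{Invariants of the seven cases}\label{T:inv}
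\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$V_1$&rank&$n$&$k$&$g$&$m$&$|\D|$&$|X/Q|$\\ \hline
$A_{3,4}^3A_{1,2}$&$10$&$4$&$4$&$1^42^24^4$&$4$&$4^7$&$2$\\
$A_{4,5}^2$&$8$&$5$&$5$&$1^45^4$&$5$&$5^6$&$1$\\
$D_{4,12}A_{2,6}$&$6$&$6$&$12$&$2^36^3$&$6$&$2^83^5$&$1$\\
$A_{6,7}$&$6$&$7$&$7$&$1^37^3$&$7$&$7^5$&$1$\\
$A_{7,4}A_{1,1}^3$&$10$&$8$&$4$&$1^42^24^4$&$4$&$4^7$&$8$\\
$D_{5,8}A_{1,2}$&$6$&$8$&$8$&$1^22^14^18^2$&$8$&$8^5$&$2$\\
$D_{6,5}A_{1,1}^2$&$8$&$10$&$5$&$1^45^4$&$5$&$5^6$&$4$\\ \hline
\end{tabular}
\end{table}

\begin{proposition}\label{P:W}
\begin{enumerate}[{\rm (1)}]
\item The vector $e=(k/m)\rho$ lies in $X$.
In $\D$, it has order $m$ and $q(e)=0$.
Moreover,
$$V_S=\bigoplus_{j\in\Z/m}W_{je},$$
and $\varphi$ acts on $W_{je}$ by $\zeta^j$, where $\zeta=\exp(-2\pi\ii/m)$.
\item The last four columns of Table \ref{T:inv} are as stated.
\end{enumerate}
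In particular, $W=V_S^\varphi$ depends only on the type of $V_1$, up to isomorphism.
\end{proposition}
\begin{proof}
(1) The commutant of $\h$ in $V_\Lambda$ is $V_S$.
By Lemma \ref{L:lift}, $V_S\cap\widetilde V^j\ne0$ exactly when $n/m$ divides $j$.
By \eqref{E:tw}, this space can be nonzero only if $ju\in X$, and then it equals the irreducible $W$-module $W_{-ju}$.
Since $(n/m)u=e$ and $u$ has order $n$ modulo $L$, we obtain the decomposition and the order of $e$.
The weights of $W_e$ are integers, so $q(e)=0$ in $\D$.

(2) Let $\alpha$ be a simple root of $\g_1$.
Then $\langle u|\alpha\rangle=1/n$ and $\langle\alpha|\alpha\rangle/2=1/k$.
By Theorem \ref{T:orb} (1), one of $\pm\alpha$ is an $\h$-weight of $V_\Lambda[\varphi]_1$ with multiplicity one.
Hence Proposition \ref{P:twL} gives
$$\delta(g)\in\frac1k+\frac1m\Z_{\ge0}\qquad\text{and}\qquad(1-g)\Lambda=S.$$
The first condition leaves only the first Frame shape in the relevant row of Table \ref{T:Frame}.
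Since $\Lambda$ is unimodular, it projects onto $S^*$, so the second condition says that $(1-g)S^*=S$.
Therefore $|S^*/S|=\det(1-g|_S)=\prod t^{b_t}$.

The irreducible $V_S$-modules are the $V_{\lambda+S}$ with $\lambda\in S^*/S$ (\cite{Do}).
By (1) and Proposition \ref{P:SC} (2), we have
\begin{equation}\label{E:count}
|e^\perp/\langle e\rangle|=|S^*/S|.
\end{equation}
Thus $|\D|=m^2\prod t^{b_t}$.
Comparing the determinants of $X$ and $Q$ for $\langle\cdot|\cdot\rangle$, we obtain $|X/Q|^2=|\D|\cdot|P/Q|\cdot\prod_ik_i^{-\mathrm{rank}\,\g_i}$, which gives the last column.
The final assertion follows from Lemma \ref{L:lift}.
\end{proof}

The lattice $L=X^*$ lies between $P^*=\bigoplus k_iQ_i$ and $Q^*=\bigoplus k_iP_i$.
So it is described by the code $C=L/P^*$, which we view as a subgroup of $\bigoplus P_i/Q_i$ of order $|P/X|$.
We denote the nonzero classes for $D_6$ by $\mathsf v,\mathsf s,\mathsf c$, as usual.

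\begin{lemma}\label{L:X}
After renumbering the ideals of type $A_1$, the following hold.
\begin{enumerate}[{\rm (1)}]
\item $X=Q$ for $A_{4,5}^2$, $D_{4,12}A_{2,6}$ and $A_{6,7}$.
\item $X=Q+\Z\rho$ for $A_{3,4}^3A_{1,2}$ and $D_{5,8}A_{1,2}$.
\item $C=\langle(1;1,0,0)\rangle$ for $A_{7,4}A_{1,1}^3$, and $C=\langle(\mathsf s;1,0),(\mathsf c;0,1)\rangle$ for $D_{6,5}A_{1,1}^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Table \ref{T:inv} gives (1).
It also gives (2), because there $e=\rho\in X\setminus Q$.
For (3), we use that $L$ is even.
Each nonzero coordinate of type $A_1$ contributes $1/2$ to the norm modulo $2$.
The class $c$ of $A_7$ contributes $0$ if $c$ is even and $3/2$ if $c$ is odd, so it is accompanied by no nonzero coordinate or by exactly one, respectively.
Since $|C|=8$, some word has odd $c$, and this word generates $C$.
The classes $0,\mathsf v,\mathsf s,\mathsf c$ of $D_6$ contribute $0,1,3/2,3/2$, so they are accompanied by $0,2,1,1$ nonzero coordinates.
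Since $|C|=4$, each class occurs once, and (3) follows.
\end{proof}

\section{Automorphisms of the commutant}
In this section, we study the action of $\Aut W$ on $\D$.
For $\theta\in\Aut W$, define $\bar\theta(\gamma)\in\D$ by the existence of a linear isomorphism $\iota:W_\gamma\to W_{\bar\theta(\gamma)}$ with $\iota a_{(j)}\iota^{-1}=(\theta a)_{(j)}$ for all $a\in W$ and $j\in\Z$.
The map $\bar\theta$ preserves fusion products and characters, so $\bar\theta\in O(\D)$.
Let $G$ be the image of the homomorphism $\theta\mapsto\bar\theta$.

\subsection{Eichler transformations and the Weyl group}

\begin{proposition}\label{P:key}
The group $G$ contains $E_e$ and the image of the Weyl group of $V_1$.
Moreover, the map of Lemma \ref{L:inj} is bijective for $e$.
\end{proposition}
\begin{proof}
An element $w$ of the Weyl group is induced by an inner automorphism of $V$ normalizing $\h$.
This automorphism preserves $W$ and maps $W_\mu\otimes M(1,\mu)$ onto $W_{w\mu}\otimes M(1,w\mu)$.
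So its restriction to $W$ acts on $\D$ as $w$.

For $z\in S^*$, set $y=(g-1)^{-1}z\in\C\otimes S\subset(V_S)_1$, and let $\theta_z=\exp(2\pi\ii y_{(0)})$ act on $V_S$ and on its modules.
Let $\gamma\in e^\perp$.
By Proposition \ref{P:SC} (2), $M=\bigoplus_jW_{\gamma+je}$ is an irreducible $V_S$-module $V_{\lambda+S}$, and every $\lambda\in S^*/S$ arises in this way.
Let $\phi$ be the operator on $M$ that acts on $W_{\gamma+je}$ by $\zeta^j$.
Then $\phi a_{(i)}\phi^{-1}=(\varphi a)_{(i)}$ for $a\in V_S$.
Since $\varphi y=y+z$, we obtain
$$\phi\,\theta_z\,\phi^{-1}=\exp(2\pi\ii\langle z|\lambda\rangle)\,\theta_z\qquad\text{on }M.$$
For $M=V_S$, this says that $\theta_z$ commutes with $\varphi$.
Hence $\theta_z$ restricts to an automorphism of $W$, and $\bar\theta_z(e)=e$.
In general, it says that $\theta_z$ maps $W_\gamma$ onto the summand $W_{\gamma+je}$ with $\zeta^j=\exp(2\pi\ii\langle z|\lambda\rangle)$.
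Thus $z\mapsto\bar\theta_z$ is a homomorphism $S^*\to E_e$ whose kernel is contained in $S$.
On the other hand, Lemma \ref{L:inj} and \eqref{E:count} give
$$|E_e|\le|\Hom(e^\perp/\langle e\rangle,\langle e\rangle)|\le|e^\perp/\langle e\rangle|=|S^*/S|.$$
So this homomorphism is surjective, and equality holds throughout.
\end{proof}

Let $\A$ be the group of isometries of $X$ that preserve the set of roots of $V_1$.
It contains $-1$ and the Weyl group.
Let $\bar\A$ be its image in $O(\D)$, and set
$$\Gamma=\langle E_e,\bar\A\rangle\subset O(\D).$$

\begin{lemma}\label{L:prod}
Every element of $\Gamma$ has the form $\bar\theta a$ with $\theta\in\Aut W$ and $a\in\bar\A$.
\end{lemma}
\begin{proof}
The Weyl group is transitive on the chambers, so it has the same orbit of $\rho$ as $\A$.
Hence the subgroup generated by the Weyl group conjugates of $E_e$ is normalized by $\bar\A$.
It lies in $G$ by Proposition \ref{P:key}.
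\end{proof}

\subsection{The cases of prime power level}
We use the standard coordinates for root lattices, and we write $\varpi$ for the fundamental weight of $A_1$.
All norms and determinants below refer to $B$.

\begin{proposition}\label{P:six}
If the type of $V_1$ is not $D_{4,12}A_{2,6}$, then $\Gamma=O(\D)$.
\end{proposition}
\begin{proof}
Here $m=k$ is a prime power and $e=\rho$.
Let $\alpha$ be a simple root of $\g_1$.
Then $q(\alpha)=B(\rho,\alpha)=1$, so $e$ and $-s_\alpha(e)=\alpha-\rho$ form a hyperbolic pair.
By Proposition \ref{P:Eich} (1), $\Gamma$ contains $\E$.
We will see that $\D$ always has two orthogonal hyperbolic planes, so the classes $[a]$ are defined.
The class $[1]$ of $s_\alpha$ lies in $\Gamma/\E$.

\medskip\noindent
\emph{The cases $k=5,7$.}
By Lemma \ref{L:odd}, it suffices to find $[a]$ in $\Gamma/\E$ for a non-square $a$.

For $A_{4,5}^2$, the vectors $(1,-1,0,0,0)$, $(0,0,1,-1,0)$ and $(1,1,-1,-1,0)$ in the two copies of $A_4$ form an orthogonal basis of $\D$.
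So $-1$ on the first copy has the class $[1][1][2]=[2]$.

For $A_{6,7}$, the same three vectors, padded with zeros, form an orthogonal basis of $\D$ together with $(0,0,0,0,1,-1,0)$ and $(1,1,1,1,-2,-2,0)$.
So $-1$ has the class $[1]^3[2][6]=[6]$, as $2$ is a square modulo $7$.

For $D_{6,5}A_{1,1}^2$, we have $\D=D_6/5D_6$.
By Lemma \ref{L:X}, the sign change of the last coordinate of $D_6$, combined with the interchange of the two copies of $A_1$, lies in $\A$.
It acts on $\D$ as the reflection in $(0,0,0,0,0,2)$, which has the class $[2]$.

Since $2$ is a non-square modulo $5$ and $6$ is a non-square modulo $7$, these cases are done.

\medskip\noindent
\emph{The case $k=4$.}
For $A_{7,4}A_{1,1}^3$, let $R$ be a root sublattice $A_6\subset A_7$, and let $z_1,z_2$ be the fundamental weights of the last two ideals.
For $A_{3,4}^3A_{1,2}$, let $\nu=\frac12(3,-1,-1,-1)$, let $R=A_2^3$ be spanned by the roots orthogonal to $\nu$ in each copy of $A_3$, and let $z_1,z_2=(\nu,\nu,\nu,\pm\varpi)\in\rho+Q$.
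In both cases, $R$ has rank $6$ and odd determinant, and an element of $\A$ interchanges $z_1$ and $z_2$.
Moreover, $z_i\in X$ and $B(z_i,X)\subset2\Z$, and modulo $4$ we have $q(z_i)=1$ and $B(z_1,z_2)=0$.
Comparing orders, we obtain
$$\D=R/4R\perp\langle z_1\rangle\perp\langle z_2\rangle\cong(\Z/4)^6\times(\Z/2)^2.$$
Lemma \ref{L:2adic}, applied to $R\perp\Z z_1$, gives $\D=U_1\perp U_2\perp U_3\perp\D_0$ with $\D_0=\{0,w,z_2,w+z_2\}$.
Only $w$ and $z_2$ have odd values of $q$ in $\D_0$, so $|O(\D_0)|\le2$.
The class of $-1$ is $([1][-1])^3=[1][-1]$.
Hence $\Gamma$ contains the normal subgroup $\Gamma_0$ generated by $\E$ and all reflections, which has index at most $2$ by Proposition \ref{P:Eich} (2).

Since $B(z_1,\D)\subset2\Z/4\Z$, the reflections and the maps \eqref{E:eta} preserve the coset $z_1+2\D$.
So the element of $\bar\A$ that interchanges $z_1$ and $z_2$ is not in $\Gamma_0$, and $\Gamma=O(\D)$.

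\medskip\noindent
\emph{The case $k=8$.}
Here $X=D_5\perp\Z\varpi$ and $q(\varpi)=1$.
Set $z=(2,2,2,2,2)\in D_5$.
The sublattice $A_4\perp\Z\varpi\perp\Z z$ has index $5$ in $X$, and $A_4\perp\Z\varpi$ has determinant $10$.
By Lemma \ref{L:2adic},
$$\D=U_1\perp U_2\perp\D_0,\qquad\D_0=\langle w\rangle\perp\langle z\rangle,\qquad q(w)=5,\quad q(z)=2.$$
The elements $w$ and $\varpi$ have order $4$, and $z$ has order $2$.
On $\pm w$, $\pm w+z$, $z$, $2w$ and $2w+z$, the form $q$ takes the values $5$, $7$, $2$, $4$ and $6$.
Hence $O(\D_0)=\{1,s_w\}$, and $O(\D)/\E$ is generated by $[1]$, $[3]$, $[5]$ and $[7]$.

Let $x=\varpi$ or $w$.
For $y\in\D$, the value $B(x,y)$ is even and $B(z,y)$ is divisible by $4$.
So both $s_x$ and $s_{x+z}$ are the map $y\mapsto y+B(x,y)x$.
This shows that $[1]=[3]$ and $[5]=[7]$.
Finally, $-1$ has the class $([1][-1])^2[5]=[5]$.
Thus $\Gamma=O(\D)$.
\end{proof}

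\subsection{The case $D_{4,12}A_{2,6}$}
Here $X=D_4\perp R_2$, where $R_2\cong\sqrt2A_2$ is the root lattice of $\g_2$.
Let $\beta$ be a root of $\g_2$ and let $\lambda=(0,0,0,2)\in D_4$.
Then $q(\beta)=q(\lambda)=2$, but $\lambda$ is not a root.

\begin{proposition}\label{P:seven}
There is $\tau\in O(\D)$ such that $\tau(\beta)=\lambda$ and $O(\D)=\Gamma\cup\Gamma\tau$.
\end{proposition}
\begin{proof}
We write $\D=\D'\times\D''$, where $\D'=\D/4\D$ and $\D''=\D/3\D$ carry the form $q$ modulo $4$ and modulo $3$, respectively.
Correspondingly, $e=(e',e'')$, $O(\D)=O(\D')\times O(\D'')$ and $E_e=E_{e'}\times E_{e''}$.

Four orthogonal roots of $D_4$, together with $\beta$, form an orthogonal basis of $\D''$.
In $\D''$ we have $e''=-\rho$.
As in the previous proof, it follows that $\Gamma$ contains the subgroup $\E$ of $O(\D'')$.

Let $R_0\cong A_2$ be spanned by $(1,-1,0,0)$ and $(0,1,-1,0)$, and let $R_1\cong\sqrt2A_2$ be spanned by $\lambda$ and $(1,1,1,1)$.
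The reflections in the minimal vectors of $R_0$, $R_1$ and $R_2$ belong to $\A$.
Since $R_0\perp R_1$ has index $3$ in $D_4$, we have
$$\D'=R_0/4R_0\perp R_1/2R_1\perp R_2/2R_2.$$
Set $F=\{x\in\D'\mid2x=0\}$ and $F_0=2\D'=2R_0/4R_0$.
The form $q$ descends to $F/F_0=R_1/2R_1\perp R_2/2R_2$, where it is nonzero exactly on the nonzero elements of the two summands.
So every isometry of $\D'$ either preserves or interchanges these summands.
Let $O^+$ be the subgroup of index $2$ that preserves them, and let $N$ be the subgroup acting trivially on $F/F_0$.

We claim that $N\subset\Gamma$.
As $e=2\rho$ has order $6$, the element $e'$ is one of the three nonzero elements of $F_0$, and these are permuted transitively by the Weyl group of $R_0$.
So $\Gamma$ contains $E_y$ for each nonzero $y=2x\in F_0$.
We have $y^\perp=F+\langle x\rangle$, and hence $y^\perp/\langle y\rangle$ is elementary abelian.
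By the last assertion of Proposition \ref{P:key}, $E_y$ therefore induces on $F$ all the maps $v\mapsto v+\chi(v)y$ with $\chi\in\Hom(F,\F_2)$ and $\chi(y)=0$.
As $y$ varies, these transvections generate the group of all linear automorphisms of $F$ that preserve $F_0$ and act trivially on $F/F_0$.

It remains to consider an isometry that is trivial on $F$.
It lies in $O(R_0/4R_0)$ and is trivial modulo $2$.
For a root $\alpha$ of $R_0$, the only elements of $\alpha+F_0$ with $q=1$ are $\pm\alpha$.
The two simple roots have inner product $-1$, so their signs agree, and the isometry is $\pm1$ on $\D'$.
Now $-1$ on $D_4$ acts as $-1$ on $\D'$, and on $\D''$ it has the class $[1]^4=1$.
This proves the claim.

The reflection in a root of $R_0$ acts on $\D'$ as an element of $N$, and $-1$ on $R_2$ acts trivially on $\D'$.
So their components in $O(\D'')$ lie in $\Gamma$.
These have the classes $[1]$ and $[2]$, and Lemma \ref{L:odd} gives $O(\D'')\subset\Gamma$.
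The Weyl groups of $R_1$ and $R_2$ induce $GL_2(\F_2)\times GL_2(\F_2)$ on $F/F_0$.
Hence $O^+\times O(\D'')\subset\Gamma$.

Finally, let $\tau$ act on $\D'$ by an interchange of $R_1$ and $R_2$ that takes $\beta$ to $\lambda$.
On $\D''$, let it be any isometry taking $\beta$ to $\lambda$, which exists by \eqref{E:trans}.
\end{proof}

\section{Uniqueness of the seven holomorphic VOAs}
We can now compare two VOAs with the same weight one Lie algebra.

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:X}, we may identify the root systems of $V_1$ and $V'_1$ so that $V$ and $V'$ have the same lattice $L$.
By Proposition \ref{P:W}, we may also identify their commutants with $W$.
Then Proposition \ref{P:coset} gives
$$V=\bigoplus_{\gamma\in\D}W_\gamma\otimes V_{\gamma+L},\qquad V'=\bigoplus_{\gamma\in\D}W_{\psi(\gamma)}\otimes V_{\gamma+L}$$
for a permutation $\psi$ of $\D$.
It is additive by the fusion rules, and it preserves $q$ because the weights of $V'$ are integers.
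Thus $\psi\in O(\D)$.

We show that $\psi\in\Gamma$.
Otherwise, by Propositions \ref{P:six} and \ref{P:seven} and Lemma \ref{L:prod}, the type is $D_{4,12}A_{2,6}$ and $\psi=\bar\theta a\tau$ with $\theta\in\Aut W$ and $a\in\A$.
Since $\beta$ is a root of $V'_1$ and $\langle\beta|\beta\rangle/2=1/6$, the module $W_{\psi(\beta)}=W_{\bar\theta(a\lambda)}$ has a nonzero vector of weight $5/6$.
The same then holds for $W_{a\lambda}$.
As $\langle a\lambda|a\lambda\rangle/2=1/6$, the subspace $W_{a\lambda}\otimes M(1,a\lambda)$ of $V$ meets $V_1$ nontrivially.
So $a\lambda$ is a root, and hence so is $\lambda$, a contradiction.

By Lemma \ref{L:prod}, we can therefore write $\psi=\bar\theta a$ with $\theta\in\Aut W$ and $a\in\A$.
Then
$$V'=\bigoplus_{\gamma\in\D}W_{\bar\theta(\gamma)}\otimes V_{a^{-1}\gamma+L}.$$
Let $\hat a\in\Aut V_L$ be a lift of $a\in O(L)$.
If we compose the embedding of $W\otimes V_L$ into $V'$ with the automorphism $\theta\otimes\hat a^{-1}$, then $V'$ becomes isomorphic to $V$ as a $W\otimes V_L$-module.
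By Proposition \ref{P:SC} (1), the VOAs $V$ and $V'$ are isomorphic.
\end{proof}

\begin{remark}
The other conclusion of \cite{LS}, that each of the seven VOAs is obtained from $V_\Lambda$ by a cyclic orbifold construction of order $n$, follows from Proposition \ref{P:Leech} by reversing the construction (\cite{EMS}).
\end{remark}

\begin{remark}
The second coset in Proposition \ref{P:seven} is not an artifact of the proof.
For this $W$ and $L$ there are exactly two holomorphic extensions, the other having the type $F_{4,6}A_{2,2}$ (\cite{BLS2}).
We have not used this fact.
\end{remark}

\begin{thebibliography}{ELMS}
\bibitem[BLS1]{BLS1} K. Betsumiya, C.H. Lam and H. Shimakura, Automorphism groups of cyclic orbifold vertex operator algebras associated with the Leech lattice and some non-prime isometries, arXiv:2105.04191.
\bibitem[BLS2]{BLS2} K. Betsumiya, C.H. Lam and H. Shimakura, Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge $24$, \emph{Comm. Math. Phys.} \textbf{399} (2023); arXiv:2203.15992.
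\bibitem[CKLR]{CKLR} T. Creutzig, S. Kanade, A.R. Linshaw and D. Ridout, Schur--Weyl duality for Heisenberg cosets, \emph{Transform. Groups} \textbf{24} (2019), 301--354.
\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.} \textbf{295} (2024); arXiv:1705.05017.
\bibitem[Do]{Do} C. Dong, Vertex algebras associated with even lattices, \emph{J. Algebra} \textbf{161} (1993), 245--265.
\bibitem[DL]{DL} C. Dong and J. Lepowsky, The algebraic structure of relative twisted vertex operators, \emph{J. Pure Appl. Algebra} \textbf{110} (1996), 259--295.
\bibitem[DM1]{DMa} C. Dong and G. Mason, Holomorphic vertex operator algebras of small central charge, \emph{Pacific J. Math.} \textbf{213} (2004), 253--266.
\bibitem[DM2]{DMb} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, \emph{Int. Math. Res. Not.} (2004), 2989--3008.
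\bibitem[DM3]{DM06} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, \emph{Int. Math. Res. Not.} (2006), Art. ID 80468.
\bibitem[DN]{DN} C. Dong and K. Nagatomo, Automorphism groups and twisted modules for lattice vertex operator algebras, \emph{Contemp. Math.} \textbf{248} (1999), 117--133.
\bibitem[Ei]{Ei} M. Eichler, \emph{Quadratische Formen und orthogonale Gruppen}, Springer, 1952.
\bibitem[ELMS]{ELMS} J. van Ekeren, C.H. Lam, S. M\"oller and H. Shimakura, Schellekens' list and the very strange formula, \emph{Adv. Math.} \textbf{380} (2021), 107567.
\bibitem[EMS]{EMS} J. van Ekeren, S. M\"oller and N.R. Scheithauer, Construction and classification of holomorphic vertex operator algebras, \emph{J. Reine Angew. Math.} \textbf{759} (2020), 61--99.
\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, \emph{Duke Math. J.} \textbf{66} (1992), 123--168.
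\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek and G.K. Sankaran, Abelianisation of orthogonal groups and the fundamental group of modular varieties, \emph{J. Algebra} \textbf{322} (2009), 463--478.
\bibitem[HL]{HL} K. Harada and M.-L. Lang, On some sublattices of the Leech lattice, \emph{Hokkaido Math. J.} \textbf{19} (1990), 435--446.
\bibitem[H\"o]{Ho} G. H\"ohn, On the genus of the Moonshine module, arXiv:1708.05990.
\bibitem[HM]{HM} G. H\"ohn and S. M\"oller, Systematic orbifold constructions of Schellekens' vertex operator algebras from Niemeier lattices, \emph{J. Lond. Math. Soc.} \textbf{106} (2022); arXiv:2010.00849.
\bibitem[Ko]{Ko} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, \emph{Amer. J. Math.} \textbf{81} (1959), 973--1032.
\bibitem[LM]{LM} C.H. Lam and M. Miyamoto, A lattice theoretical interpretation of generalized deep holes of the Leech lattice vertex operator algebra, arXiv:2205.04681.
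\bibitem[LS]{LS} C.H. Lam and H. Shimakura, On orbifold constructions associated with the Leech lattice vertex operator algebra, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{168} (2020), 261--285.
\bibitem[Le]{Le} J. Lepowsky, Calculus of twisted vertex operators, \emph{Proc. Natl. Acad. Sci. USA} \textbf{82} (1985), 8295--8299.
\bibitem[Li]{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, \emph{Contemp. Math.} \textbf{193} (1996), 203--236.
\bibitem[Lin]{Lin} X. Lin, Mirror extensions of rational vertex operator algebras, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 3821--3840.
\bibitem[Ma]{Ma} G. Mason, Lattice subalgebras of strongly regular vertex operator algebras, in \emph{Conformal Field Theory, Automorphic Forms and Related Topics}, Springer, 2014, 31--53.
\bibitem[M\"o]{Mo} S. M\"oller, \emph{A cyclic orbifold theory for holomorphic vertex operator algebras and applications}, Ph.D. thesis, TU Darmstadt, 2016; arXiv:1611.09843.
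\bibitem[MS1]{MS1} S. M\"oller and N.R. Scheithauer, Dimension formulae and generalised deep holes of the Leech lattice vertex operator algebra, \emph{Ann. of Math.} \textbf{197} (2023), 221--288.
\bibitem[MS2]{MS2} S. M\"oller and N.R. Scheithauer, A geometric classification of the holomorphic vertex operator algebras of central charge $24$, arXiv:2112.12291.
\bibitem[Sc]{Sc93} A.N. Schellekens, Meromorphic $c=24$ conformal field theories, \emph{Comm. Math. Phys.} \textbf{153} (1993), 159--185.
\end{thebibliography}

\end{document}
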